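\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pt}{pt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\BO}{\mathbf{BO}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\thom}{\mathnormal{th}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Symplectic cobordism and hermitian $K$-theory]
{On the Conner--Floyd theorem for hermitian $K$-theory and two K\"unneth formulas}
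\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Panin and Walter that the orientation
$\varphi\colon \MSp \to \BO$ of hermitian $K$-theory induces an isomorphism
\[
\MSp^{*,*}(Y)\otimes_{\MSp^{4*,2*}(\pt)}\BO^{4*,2*}(\pt)\cong \BO^{*,*}(Y)
\]
for every small pointed motivic space $Y$. The theory represented by $\MSp\wedge\BO$ is an
extension of scalars of each of its two factors. A further extension of scalars along
$\MSp\wedge\BO\to\BO$ gives the theorem. The only calculation is an induction on the Gysin
sequence of $BSp_{2r}$.
\end{abstract}

\maketitle

\section{A K\"unneth proof of a theorem by Panin and Walter}

This paper gives a simpler proof that algebraic symplectic cobordism determines hermitian
$K$-theory. The theorem is due to Panin and Walter \cite[Theorem 1.1]{PW}, and its topological
ancestor to Conner and Floyd \cite[Theorem 10.2]{CF}.

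The commutative ring $T$-spectrum $\BO$ of hermitian $K$-theory was introduced in \cite{PWBO}.
The cobordism spectrum $\MSp$ was introduced in \cite{PWMSp}, together with a universality theorem
which turns the Thom classes of $\BO$ into a morphism of monoids $\varphi\colon\MSp\to\BO$.
We use nothing about $\varphi$ except that it is a morphism of monoids.
An object $X$ of the motivic stable homotopy category $SH(S)$ is called \emph{small} if
$Hom_{SH(S)}(X,{-})$ preserves coproducts, and a pointed motivic space is called small if its
suspension spectrum is. For any spectrum $P$ we abbreviate
\[
P^{\bullet}=P^{4*,2*}(\pt)=\bigoplus\nolimits_{i\in\ZZ}P^{4i,2i}(\pt).
\]

\begin{thm}
\label{T:main}
Suppose that $S$ is regular, noetherian, separated and of finite Krull dimension, and that $2$ is
invertible on $S$. Let $\varphi\colon\MSp\to\BO$ be a morphism of commutative monoids in $SH(S)$.
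Then
\[
\bar\varphi\colon \MSp^{*,*}(X)\otimes_{\MSp^{\bullet}}\BO^{\bullet}\to\BO^{*,*}(X),
\qquad x\otimes b\mapsto\varphi(x)\,b,
\]
is an isomorphism for every small object $X$ of $SH(S)$, and in particular for every small pointed
motivic space.
\end{thm}

This covers the spaces $Z_{+}/U_{+}$ with $Z$ smooth of finite type over $S$ and $U\subset Z$ open.
For them the target is the hermitian $K$-theory of $Z$ with supports in $Z-U$.

The idea is to look at $\MSp\wedge\BO$ from both sides. Put $\Gamma=(\MSp\wedge\BO)^{\bullet}$.
Both factors are assembled from the spaces $BSp_{2r}$, whose homology is free in either theory.
So there are two $\Gamma$-linear K\"unneth isomorphisms
\[
\MSp^{*,*}(X)\otimes_{\MSp^{\bullet}}\Gamma
\;\cong\;(\MSp\wedge\BO)^{*,*}(X)\;\cong\;
\BO^{*,*}(X)\otimes_{\BO^{\bullet}}\Gamma .
\]
Applying ${-}\otimes_{\Gamma}\BO^{\bullet}$ turns the two ends into the source and the target of
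$\bar\varphi$.

The proof in \cite{PW} follows the one given by Panin, Pimenov and R\"ondigs \cite{PPR} for
algebraic $K$-theory. It builds a natural section of $\bar\varphi$ in certain bidegrees from the
first Borel class, proves injectivity by a separate reduction to the spaces $\MSp_{2r}$, and then
passes to the other bidegrees. This calls for the theory of \cite{PWHGr}: the quaternionic
projective bundle theorem, the splitting principle, the Cartan formula and the cohomology rings of
quaternionic Grassmannians. It also calls for a calculation of the first Borel class in
Grothendieck--Witt groups, and for a base change statement about rings of power series.
The argument below uses none of these, although \cite{PWHGr} still lies behind the universality
theorem which supplies $\varphi$. Besides the formal properties of $SH(S)$ we quote three results,
all stated in \S\ref{S:prelim}. The only one concerning $\BO$ says that every fourth space of that
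spectrum is isomorphic, in no matter what way, to $\ZZ\times HGr$.

The freeness of the homology of $BSp_{2r}$ is not new. See Ananyevskiy \cite[\S 5]{An} and Bachmann
and Hopkins \cite[\S 4]{BH}. In \S\S\ref{S:euler}--\ref{S:flat} we prove it in the form we need by
a version of the standard topological induction. The presentation of $\BO$ as a colimit of
Grassmannians is used in \cite{An} to compute cooperations and in \cite{RSO} to prove cellularity.
K\"unneth formulas of our kind go back to Adams \cite[III.13]{Ad}. Two-sided calculations of a
smash product are familiar for Landweber exact theories \cite[\S 2]{HS}, where the Conner--Floyd
isomorphism is the starting point. Our contribution is to run the argument in the other direction
(Theorem \ref{T:general}), which we have not seen done. For algebraic $K$-theory there are further
proofs in \cite{GS,SO,AHI}, connected with the motivic version of Snaith's theorem.

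\section{Preliminaries}
\label{S:prelim}

Throughout, $S$ is as in Theorem \ref{T:main}, and $\pt=S$. Let $T=\Aff^{1}/(\Aff^{1}-0)$.
We omit $\Sigma^{\infty}_{T}$ from the notation and write $\one=\pt_{+}$. For objects $P$ and $X$
of $SH(S)$ we put
\[
P(n)=P\wedge T^{\wedge n},\qquad
P^{p,q}(X)=Hom_{SH(S)}(X,P\wedge S^{p,q}),\qquad
P^{*,*}(X)=\bigoplus\nolimits_{p,q}P^{p,q}(X).
\]
The cohomology of an unpointed space $Z$ is that of $Z_{+}$.

We use the following standard facts about $SH(S)$; see \cite{V} for the foundations.
The object $\one$ is small. For small $X$ the functor $P\mapsto P^{*,*}(X)$ takes distinguished
triangles to long exact sequences, coproducts to direct sums, and therefore sequential homotopy
colimits to colimits. Smash products preserve triangles, coproducts and sequential homotopy
colimits. The colimit of a sequence of pointed motivic spaces is also its homotopy colimit in
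$SH(S)$. A spectrum with spaces $P_{n}$ satisfies
\begin{equation}
\label{E:hocolim}
P\cong\hocolim_{n}P_{n}(-n),
\end{equation}
where $n$ may run through any increasing sequence of indices.

By a \emph{ring spectrum} we mean a commutative monoid $A$ in $SH(S)$. Moving $T^{\wedge 2}$ past
a sphere introduces no sign. So $A^{\bullet}$ is a commutative ring, and no signs occur in any of
the formulas below.

Let $\HH$ be the trivial symplectic bundle of rank $2$. The smooth scheme $HGr(r,n)$ classifies
the rank $2r$ subbundles of $\HH^{\oplus n}$ on which the form is nondegenerate. Write $\UU_{r,n}$
for its tautological symplectic bundle, and $\Th E=E/(E-Z)$ for the Thom space of a vector bundle
$E\to Z$. Set
\[
BSp_{2r}=\colim_{n}HGr(r,n),\qquad \MSp_{2r}=\colim_{n}\Th\UU_{r,n}.
\]
Thus $BSp_{0}=\pt$. The $\MSp_{2r}$ are the spaces of the $T^{\wedge 2}$-spectrum $\MSp$, so that
\eqref{E:hocolim} reads $\MSp\cong\hocolim_{r}\MSp_{2r}(-2r)$. The rule $U\mapsto\HH\oplus U$
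defines maps $\iota\colon BSp_{2r-2}\to BSp_{2r}$, and $HGr=\colim_{r}BSp_{2r}$ is the colimit
along them.

Here are the three results we quote.

\begin{thm}[{\cite[Theorem 1.1, $(\varepsilon)\Rightarrow(\mathrm d)$]{PWMSp}}]
\label{T:thom}
A morphism of ring spectra $\MSp\to A$ gives every symplectic bundle $E$ of rank $2r$ on a smooth
quasi-projective $S$-scheme a class $\thom(E)\in A^{4r,2r}(\Th E)$. These classes are compatible
with isometries and pullbacks, they are multiplicative for orthogonal sums, and over $\pt$ one has
$\thom(\HH^{\oplus r})=\Sigma_{T}^{2r}1$.
\end{thm}

\begin{thm}[{\cite{PWMSp}, the diagram following Theorem 1.1}]
\label{T:cofibre}
For $r\geq 1$ the map $\iota$ and the zero section $z$ form a homotopy cofibre sequence
\[
(BSp_{2r-2})_{+}\xra{\ \iota\ }(BSp_{2r})_{+}\xra{\ z\ }\MSp_{2r}.
\]
\end{thm}

This reflects the fact that $Sp_{2r}/Sp_{2r-2}\to\Aff^{2r}-0$ is a bundle of affine spaces.
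Compare \cite[Lemma 4.12]{BH}.

\begin{thm}[{\cite[Theorem 10.1 and \S 11]{PWBO}}]
\label{T:spaces}
Let $\KO^{[n]}$ be the $n$-th space of the $T$-spectrum $\BO$. For all $k\geq 0$ the space
$\KO^{[4k+2]}$ is isomorphic to $\ZZ\times HGr$ in the pointed motivic homotopy category.
\end{thm}

\section{The Euler class $e(E)$}
\label{S:euler}

In this section we fix a morphism of ring spectra $\MSp\to A$ and a small object $X$.
For a motivic space $Z$ put
\[
h(Z)=(A\wedge Z_{+})^{*,*}(X),\qquad h^{\bullet}(Z)=(A\wedge Z_{+})^{\bullet}.
\]
Both are \emph{covariant} in $Z$. The second is obtained from the first by taking $X=\one$ and
keeping the bidegrees $(4i,2i)$. The multiplication of $A$ gives products
\[
A^{*,*}(X)\times h^{\bullet}(Z)\to h(Z),\qquad
h^{\bullet}(Z)\times h^{\bullet}(Z')\to h^{\bullet}(Z\times Z'),
\]
written $xy$ and $y\times y'$. A class $c\in A^{4k,2k}(Z)$ acts on $h(Z)$ and on $h^{\bullet}(Z)$
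by the cap product, which is induced by
\[
A\wedge Z_{+}\xra{\text{diag}}A\wedge Z_{+}\wedge Z_{+}
\xra{1\wedge c\wedge 1}A\wedge A(2k)\wedge Z_{+}\xra{\text{mult}}A\wedge Z_{+}(2k).
\]
The usual rules \cite[III.9]{Ad} follow directly from this definition:
\begin{equation}
\label{E:cap}
\begin{aligned}
c\cap f_{*}y&=f_{*}(f^{*}c\cap y), & (cc')\cap y&=c\cap(c'\cap y),\\
c\cap xy&=x(c\cap y), &\qquad (c\times c')\cap(y\times y')&=(c\cap y)\times(c'\cap y').
\end{aligned}
\end{equation}

\begin{defn}
The \emph{Euler class} of a symplectic bundle $E\to Z$ of rank $2r$ is
$e(E)=z^{*}\thom(E)\in A^{4r,2r}(Z)$, where $z\colon Z_{+}\to\Th E$ is the zero section.
We write $d$ for the endomorphism of
\[
h(BSp_{2r})=\colim_{n}h(HGr(r,n))
\]
defined by the maps $e(\UU_{r,n})\cap{-}$, and likewise for $h^{\bullet}$.
It has bidegree $(4r,2r)$. For $r=0$ it is the identity.
\end{defn}

\begin{lem}[Gysin sequence]
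\label{L:gysin}
For $r\geq 1$ there is a long exact sequence
\[
\cdots\to h(BSp_{2r-2})\xra{\ \iota_{*}\ }h(BSp_{2r})\xra{\ d\ }h(BSp_{2r})
\to h(BSp_{2r-2})\xra{\ \iota_{*}\ }\cdots.
\]
Thus $\ker d=\im\iota_{*}$, and $d$ is surjective if and only if $\iota_{*}$ is injective.
\end{lem}

\begin{proof}
We first recall the Thom isomorphism in homology (cf.\ \cite[Lemma 5.1]{An}).
Let $Z=HGr(r,n)$ and $E=\UU_{r,n}$. For $V\subset Z$ open, the diagonal
$\Th(E|_{V})\to\Th E\wedge V_{+}$, the class $\thom(E)$ and the multiplication of $A$ give a map
\[
t_{V}\colon A\wedge\Th(E|_{V})\to A\wedge V_{+}(2r).
\]
The diagonal is a map of spaces, natural in $V$, so the $t_{V}$ give morphisms of Mayer--Vietoris
triangles. If $E|_{V}\cong\HH^{\oplus r}$, then $t_{V}$ is the suspension isomorphism by Theorem
\ref{T:thom}. Symplectic bundles are Zariski locally trivial, so induction on the size of a
trivializing cover shows that $t_{Z}$ is an isomorphism.

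The maps $t_{Z}$ are compatible as $n$ grows, and $t_{Z}\circ(1\wedge z)$ is the map defining
$e(E)\cap{-}$. In the colimit we get an isomorphism
$(A\wedge\MSp_{2r})^{*,*}(X)\cong h(BSp_{2r})$ whose composite with $z_{*}$ is $d$.
Substitute it into the long exact sequence given by Theorem \ref{T:cofibre}.
\end{proof}

\begin{lem}
\label{L:nilp}
For $r\geq 1$ every element of $h(BSp_{2r})$ is killed by a power of $d$.
\end{lem}

\begin{proof}
The orthogonal projections of the $2n$ basis vectors of $\HH^{\oplus n}$ generate $\UU_{r,n}$.
Together they form a nowhere vanishing section $s$ of $\UU_{r,n}^{\oplus 2n}$. The zero section is
$\Aff^{1}$-homotopic to $s$, and $s$ induces the constant map to the Thom space. Hence
$e(\UU_{r,n})^{2n}=e(\UU_{r,n}^{\oplus 2n})=0$, and $d^{2n}$ kills the image of $h(HGr(r,n))$.
\end{proof}

Identify $\HH^{\oplus\infty}\oplus\HH^{\oplus\infty}$ with $\HH^{\oplus\infty}$ by interleaving the
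summands. The orthogonal sum of subbundles then defines
$\sigma\colon BSp_{2}\times BSp_{2r-2}\to BSp_{2r}$. For $y\in h^{\bullet}(BSp_{2})$ and
$y'\in h^{\bullet}(BSp_{2r-2})$ put $y*y'=\sigma_{*}(y\times y')$.
Let $\beta_{0}=\iota_{*}1\in h^{\bullet}(BSp_{2})$ be the class of the base point.

\begin{lem}
\label{L:product}
We have $d(y*y')=dy*dy'$ and $\beta_{0}*y'=\iota_{*}y'$.
\end{lem}

\begin{proof}
The classes $y$ and $y'$ come from finite Grassmannians. On these, $\sigma$ pulls the tautological
bundle back to the orthogonal sum of the two tautological bundles. So the first formula follows
from \eqref{E:cap} and the multiplicativity of Euler classes.

The restrictions of $\sigma(\HH,{-})$ and of $\iota$ to $HGr(r-1,n)$ land in some $HGr(r,N)$ and
differ by a permutation of the summands of $\HH^{\oplus N}$. Like every element of $Sp_{2N}(\ZZ)$,
this permutation is a product of transvections $v\mapsto v+a\langle v,u\rangle u$. Replacing each
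$a$ by $ta$, with $t$ the coordinate of $\Aff^{1}$, gives a homotopy between the two restrictions.
This proves the second formula.
\end{proof}

\section{Flat spectra}
\label{S:flat}

\begin{defn}
Let $A$ be a ring spectrum. We call an object $P$ of $SH(S)$ \emph{$A$-flat} if the K\"unneth map
\[
\kappa\colon A^{*,*}(X)\otimes_{A^{\bullet}}(A\wedge P)^{\bullet}\to(A\wedge P)^{*,*}(X),
\]
induced by the multiplication $A\wedge A\wedge P\to A\wedge P$, is an isomorphism for all small $X$.
\end{defn}

\begin{lem}
\label{L:closure}
The $A$-flat objects are closed under retracts, coproducts, sequential homotopy colimits and the
twists $P\mapsto P(2k)$ for $k\in\ZZ$.
\end{lem}

\begin{proof}
The map $\kappa$ is natural in $P$. Since $X$ and $\one$ are small, its source and target both take
coproducts to direct sums and sequential homotopy colimits to colimits. The twist shifts the
gradings of both by $(4k,2k)$.
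\end{proof}

\begin{thm}
\label{T:flat}
Let $\MSp\to A$ be a morphism of ring spectra. Then $(BSp_{2r})_{+}$ and $\MSp_{2r}$ are $A$-flat
for all $r\geq 1$.
\end{thm}

\begin{proof}
We write down a basis. The map $\iota\colon\pt\to BSp_{2}$ has a retraction, so Lemma \ref{L:gysin}
for $X=\one$ shows that $d$ is surjective on $h^{\bullet}(BSp_{2})$ and that $d\beta_{0}=0$.
For $i\geq 1$ choose successively $\beta_{i}\in h^{\bullet}(BSp_{2})$ of bidegree $(-4i,-2i)$ with
$d\beta_{i}=\beta_{i-1}$. For each sequence of integers $I=(0\leq i_{1}\leq\dots\leq i_{r})$ define
$\beta_{I}\in h^{\bullet}(BSp_{2r})$ by $\beta_{\varnothing}=1$ and
$\beta_{(i,J)}=\beta_{i}*\beta_{J}$. Write $I-1=(i_{1}-1,\dots,i_{r}-1)$. By Lemma \ref{L:product}
and induction on $r$ we have
\begin{equation}
\label{E:basis}
\iota_{*}\beta_{J}=\beta_{(0,J)},\qquad
d\beta_{I}=
\begin{cases}
\beta_{I-1}&\text{if } i_{1}>0,\\
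0&\text{if } i_{1}=0.
\end{cases}
\end{equation}

Fix a small $X$. Let $F_{r}=\bigoplus_{I}A^{*,*}(X)\,[I]$ be the direct sum of copies of
$A^{*,*}(X)$ indexed by the sequences of length $r$. We claim that
\[
\theta_{r}\colon F_{r}\to h(BSp_{2r}),\qquad x[I]\mapsto x\beta_{I},
\]
is bijective. This is clear for $r=0$. Let $r\geq 1$ and assume it for $r-1$. Define
$j(x[J])=x[(0,J)]$, and let $\delta(x[I])$ be $x[I-1]$ if $i_{1}>0$ and $0$ otherwise.
By \eqref{E:cap} and \eqref{E:basis} the diagram
\[
\xymatrix@C=28pt{
0\ar[r] & F_{r-1}\ar[r]^-{j}\ar[d]_-{\theta_{r-1}}^-{\cong}
& F_{r}\ar[r]^-{\delta}\ar[d]_-{\theta_{r}} & F_{r}\ar[r]\ar[d]_-{\theta_{r}} & 0\\
& h(BSp_{2r-2})\ar[r]^-{\iota_{*}} & h(BSp_{2r})\ar[r]^-{d} & h(BSp_{2r})
}
\]
commutes. The top row is exact by inspection, and the bottom row by Lemma \ref{L:gysin}.
Every element of $F_{r}$ is killed by a power of $\delta$.

Suppose $y\in h(BSp_{2r})$ has $dy\in\im\theta_{r}$. Since $\delta$ is onto, we can write
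$dy=\theta_{r}\delta w$. Then $y-\theta_{r}w$ lies in $\ker d=\im\iota_{*}=\im(\theta_{r}j)$, and
so $y\in\im\theta_{r}$. By Lemma \ref{L:nilp} every $y$ has $d^{k}y=0\in\im\theta_{r}$ for some
$k$. Applying the observation $k$ times shows that $\theta_{r}$ is surjective.

Now $d\theta_{r}=\theta_{r}\delta$ is surjective. Hence so is $d$, and $\iota_{*}$ is injective by
Lemma \ref{L:gysin}. Therefore $\theta_{r}$ is injective on $\im j=\ker\delta$. If $w\neq 0$ were
in $\ker\theta_{r}$, the last nonzero term of $w,\delta w,\delta^{2}w,\dots$ would lie in
$\ker\theta_{r}\cap\ker\delta=0$. So $\theta_{r}$ is injective, and the claim is proved.

The claim for $X=\one$, in the bidegrees $(4i,2i)$, says that the $\beta_{I}$ are a basis of
$h^{\bullet}(BSp_{2r})$ over $A^{\bullet}$. So for general $X$ the map $\theta_{r}$ is the map
$\kappa$ for $(BSp_{2r})_{+}$, and this space is $A$-flat for all $r\geq 0$.

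Finally, we have seen that $\iota_{*}$ is injective for all small $X$, including $\one$.
By Theorem \ref{T:cofibre} the groups $(A\wedge\MSp_{2r})^{*,*}(X)$ and
$(A\wedge\MSp_{2r})^{\bullet}$ are therefore the cokernels of $\iota_{*}$ on $h$ and on
$h^{\bullet}$. Tensor products preserve cokernels, so $\MSp_{2r}$ is $A$-flat.
\end{proof}

\begin{cor}
\label{C:flat}
Let $\MSp\to A$ be a morphism of ring spectra. Then $\MSp$ and $\BO$ are $A$-flat.
\end{cor}

\begin{proof}
We combine Theorem \ref{T:flat} with Lemma \ref{L:closure}. They apply at once to
$\MSp\cong\hocolim_{r}\MSp_{2r}(-2r)$. They also give the flatness of
$HGr_{+}\cong\hocolim_{r}(BSp_{2r})_{+}$, then of the coproduct $(\ZZ\times HGr)_{+}$, and then of
the pointed space $\ZZ\times HGr$, which is a retract of $(\ZZ\times HGr)_{+}$ in $SH(S)$.
By \eqref{E:hocolim} and Theorem \ref{T:spaces} we have
\[
\BO\cong\hocolim_{k}\,(\ZZ\times HGr)(-4k-2)
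\]
for certain transition maps. Whatever these maps are, $\BO$ is $A$-flat.
\end{proof}

\section{Where the two spectra play the same part}

For a morphism of ring spectra $f\colon A\to B$ and an object $X$ we write
\[
\bar f\colon A^{*,*}(X)\otimes_{A^{\bullet}}B^{\bullet}\to B^{*,*}(X),\qquad
x\otimes b\mapsto f(x)\,b.
\]
The next theorem involves neither orientations nor geometry.

\begin{thm}
\label{T:general}
Let $\varphi\colon A\to B$ be a morphism of ring spectra. If $B$ is $A$-flat and $A$ is $B$-flat,
then $\bar\varphi$ is an isomorphism for all small $X$.
\end{thm}

The proof consists of two applications of the transitivity of extension of scalars.

\begin{lem}
\label{L:trans}
Let $R\xra{f}C\xra{g}B$ be morphisms of ring spectra, and let $X$ be an object for which $\bar f$
is an isomorphism. Then $\bar g$ is an isomorphism if and only if $\overline{gf}$ is.
\end{lem}

\begin{proof}
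The map $\overline{gf}$ is the composite
\[
\bigl(R^{*,*}(X)\otimes_{R^{\bullet}}C^{\bullet}\bigr)\otimes_{C^{\bullet}}B^{\bullet}
\xra{\ \bar f\otimes 1\ }C^{*,*}(X)\otimes_{C^{\bullet}}B^{\bullet}
\xra{\ \bar g\ }B^{*,*}(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Give $C=A\wedge B$ the factorwise multiplication. The units of $B$ and $A$ give morphisms of ring
spectra $\lambda\colon A\to C$ and $\rho\colon B\to C$. Because $B$ is commutative, the composite
\[
m\colon A\wedge B\xra{\varphi\wedge 1}B\wedge B\xra{\text{mult}}B
\]
is also a morphism of ring spectra. We have $m\lambda=\varphi$ and $m\rho=1_{B}$.

Let $X$ be small. The map $\bar\lambda$ is the K\"unneth map of the object $B$ over the ring
spectrum $A$. After switching the factors of $C$, the map $\bar\rho$ is the K\"unneth map of $A$
over $B$. Both are isomorphisms by hypothesis. Since $m\rho=1_{B}$, Lemma \ref{L:trans} for $\rho$
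and $m$ shows that $\bar m$ is an isomorphism. The same lemma for $\lambda$ and $m$ now shows that
$\bar\varphi=\overline{m\lambda}$ is an isomorphism.
\end{proof}

\section{End of the proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Corollary \ref{C:flat} for the identity of $\MSp$ shows that $\BO$ is $\MSp$-flat. The same
corollary for $\varphi\colon\MSp\to\BO$ shows that $\MSp$ is $\BO$-flat. So Theorem
\ref{T:general} applies to $\varphi$.
\end{proof}

\end{document}
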